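# Labyrinth Hyperchaos: Proving that a Single Feedback Circuit Generates Hyperchaos of Arbitrary Order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Thomas, Rössler and co-workers predicted that the labyrinth system $\dot X_j=\sin X_{j+1}-bX_j$ in $n=2m+1$ variables exhibits chaos with $m$ positive Lyapunov exponents. We prove that such chaotic motion exists for every sufficiently large $m$ and all sufficiently small $b\neq0$. We also treat the volume-preserving labyrinth walks system, $b=0$. Whenever $n$ is a multiple of four, it has a uniformly hyperbolic chaotic set with exactly $n/2$ positive exponents, and another with $n/2-1$. Labyrinth walks therefore exhibit hyperchaos of every order, and hyperchaos appears already in four dimensions. In these dimensions the system also admits no Hamiltonian formulation, canonical or otherwise.

**A ring of variables, each driven by the sine of the next, is one of the simplest systems in which computers find many positive Lyapunov exponents. We identify two mechanisms that provably produce them. Without damping, a trajectory circling a cell of the labyrinth is stretched in many directions on every side of the cell. With weak damping, the labyrinth contains a small approximate copy of every quadratic feedback circuit of the same length, and one of these circuits can be analysed explicitly.**

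## 1 Introduction

In his study of feedback circuits, Thomas [1] introduced the three-dimensional case of the system
$$\frac{dX_j}{dt}=\sin(X_{j+1})-bX_j,\qquad j=1,\dots,n,\quad X_{n+1}=X_1. \tag{1}$$
It is known as labyrinth chaos and, for $b=0$, as labyrinth walks. Thomas, Basios, Eiswirth, Kruel and Rössler [2] proposed that it generates hyperchaos of order $m$, that is, chaos with $m$ positive Lyapunov exponents, when $n=2m+1$. Later numerical studies explored its diffusion, its behaviour for large $n$, and coupled arrays of such systems [3–5].

Basios, Antonopoulos and Latifi [6] reviewed this prediction and showed that the three-dimensional labyrinth walks system preserves volume but is not force-conservative. In [7] they argued that it is not Hamiltonian. Neither property implies chaos. Rigorous results for the related ABC flow [8, 9] also concern three dimensions. To our knowledge, hyperchaos in system (1) has not been proved for any $n$.

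The notion needs a precise meaning, since an unstable fixed point already has many positive exponents. We say that a flow has *hyperchaos of order $m$* if it has a compactly supported ergodic invariant probability measure with **positive entropy** and **exactly $m$ positive Lyapunov exponents**, counted with multiplicity. Our results are the following.

**Theorem 1.** *Let $n$ be a multiple of $4$. For $b=0$, and for all sufficiently small $|b|$, system (1) has two compact uniformly hyperbolic sets of positive topological entropy, with unstable bundles of dimensions $n/2$ and $n/2-1$. In particular, it has hyperchaos of these two orders. Its vector field cannot be written as $\Pi(X)\nabla H(X)$ with $H$ of class $C^1$ and $\Pi$ skew-symmetric.*

**Theorem 2.** *There is $n_0$ such that, for every $n\ge n_0$, there is $b_n>0$ for which system (1) has hyperchaos of order $\lfloor n/2\rfloor$ whenever $0<|b|<b_n$.*

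Theorem 2 establishes the prediction of [2], in the above sense, for all but finitely many $m$. Theorem 1 shows that $2m$ variables suffice when $m$ is even. Both are existence theorems, and we make no claim about Lebesgue-typical trajectories. The proof of Theorem 2 quotes one published computer-assisted theorem [10]. No other step relies on a computer.

The plan is as follows. In Sec. 2 we construct a hyperchaotic horseshoe for $n=4$, and in Sec. 3 we deduce Theorem 1. In Sec. 4 we reduce Theorem 2 to finding a degenerate periodic orbit of a quadratic circuit, which we construct in Sec. 5. Sec. 6 discusses what remains open. Sections 4 and 5 each have their own notation. Standard facts about hyperbolic sets and entropy can be found in [11], and about normal hyperbolicity in [12].

## 2 Hyperchaos in the 4D Labyrinth Walks System

Let $n=4$ and $b=0$, and write $(X_1,X_2,X_3,X_4)=(x+p,\,y+q,\,x-p,\,y-q)$. Then
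$$\dot x=\sin y\cos q,\quad \dot y=\sin x\cos p,\quad \dot p=\cos y\sin q,\quad \dot q=-\cos x\sin p. \tag{2}$$
Put $\alpha=(x+y)/2$, $\beta=(x-y)/2$ and
$$\psi=\sin\alpha\sin\beta,\qquad c=\cos\alpha\cos\beta,\qquad \zeta=p+iq,\qquad Z=\zeta^2/2 .$$
The plane $\zeta=0$ is invariant, and in it the boundary of the square $0<\alpha,\beta<\pi$ is a heteroclinic cycle. System (2) has the symmetries $\zeta\mapsto-\zeta$ and
$$\mathsf S(x,y,p,q)=(\pi+y,\,\pi-x,\,q,\,p).$$
The map $\mathsf S$ rotates the square by a quarter turn and sends $(\psi,c,Z)$ to $(\psi,-c,-\bar Z)$. It therefore suffices to follow trajectories along the side $\beta=0$.

We derive a separatrix map in the spirit of [13, 14], carried one order further to capture a slow drift. We shall use
$$\mathcal K(z)=\int_{-\infty}^{\infty}\operatorname{sech}^z\tau\,d\tau=\frac{\sqrt\pi\,\Gamma(z/2)}{\Gamma((z+1)/2)}\neq0,\qquad \operatorname{Re}z>0, \tag{3}$$
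and we set $K=\mathcal K(2-2i)$.

**Passage along one side.** Let $\tau=\log\tan(\alpha/2)$, so that $\sin\alpha=\operatorname{sech}\tau$. For small $\delta>0$, consider the region near $\beta=0$ where
$$\psi=O(\delta),\qquad \zeta=O(\delta^{1/2}),\qquad \cosh\tau=O(\delta^{-1/2}).$$
There $\sin\beta=\psi\cosh\tau=O(\delta^{1/2})$ and $\sin\beta/\sin\alpha=O(1)$. Hence $c=-\tanh\tau+O(\delta)$ and $\sin x\sin y=\operatorname{sech}^2\tau+O(\delta)$.

With $J=-2\log(\cos p\cos q)$, Eqs. (2) give the exact identities
$$\begin{aligned}
2\dot\alpha&=\sin\alpha\cos\beta\,(\cos p+\cos q)+\cos\alpha\sin\beta\,(\cos p-\cos q),\\
2\dot\psi&=\sin x\sin y\,(\cos q-\cos p),\\
2\dot c&=-\sin x\sin y\,(\cos p+\cos q),\\
\dot J&=2\tan p\tan q\,\big[\psi(\cos p+\cos q)+c(\cos q-\cos p)\big].
\end{aligned}$$
Thus $\dot\tau=1+O(\delta)$, and
$$\frac{d\zeta}{d\tau}=i\zeta\tanh\tau+O(\delta^{3/2}),\qquad \frac{d\psi}{d\tau}=\tfrac12\operatorname{sech}^2\tau\,\operatorname{Re}Z+O(\delta^2). \tag{4}$$
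Moreover, $\dot J=(4\psi+2c\operatorname{Re}Z)\operatorname{Im}Z+O(\delta^3)$ and $\operatorname{Re}\dot Z=2c\operatorname{Im}Z+O(\delta^2)$. The $\mathsf S$-invariant function
$$I=J-\tfrac12(\operatorname{Re}Z)^2-2c\psi\operatorname{Re}Z-2\psi^2=|\zeta|^2+O(\delta^2)$$
therefore satisfies
$$\frac{dI}{d\tau}=\operatorname{sech}^2\tau\,\big[4\psi\operatorname{Im}Z+\tanh\tau\,(\operatorname{Re}Z)^2\big]+O(\delta^3). \tag{5}$$

The remainders keep their orders when differentiated with respect to $\tau$, $\psi/\delta$ and $\zeta/\delta^{1/2}$, and the passage lasts $O(|\log\delta|)$. By Gronwall's inequality, $\zeta\operatorname{sech}^{i}\tau$ and
$$W=\tfrac12KZ\operatorname{sech}^{2i}\tau$$
are constant up to relative errors $o(1)$. Here and below, these errors are $C^1$-small in the scaled initial data.

To leading order, $Z$ is then even in $\tau$, and $\psi$ is a constant plus an odd function. Denote entry and exit values by the subscripts $-$ and $+$. Integrating (4) and (5) gives
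$$\psi_+-\psi_-=\operatorname{Re}W+o(\delta),\qquad I_+-I_-=4(\psi_++\psi_-)\operatorname{Im}W+o(\delta^2).$$

We take the entry section $\Sigma=\{\alpha=\beta\}$ and the exit section $\mathsf S\Sigma=\{\alpha+\beta=\pi\}$. On both, $\operatorname{sech}^2\tau=\psi$, so $W=\frac12KZ\psi^i$. Returning from $\mathsf S\Sigma$ to $\Sigma$ by $\mathsf S^{-1}$ thus replaces $W$ by $-(K/\bar K)\bar W\psi^{2i}$. On $\Sigma$, modulo $\zeta\mapsto-\zeta$, use the coordinates
$$u=\psi/\delta,\qquad \theta=\arg W,\qquad R=|K|I/(4\delta)=|W|/\delta+O(\delta).$$
Let $\delta\to0$ along the sequence on which $2\log\delta+2\arg K+\pi\in2\pi\mathbb Z$. The quarter-turn map is then
$$\begin{aligned}
u'&=u+R\cos\theta+o(1),\\
\theta'&=2\log u'-\theta+o(1)\pmod{2\pi},\\
R'&=R+\delta\,\big[\,|K|R\,(u+u')\sin\theta+o(1)\big].
\end{aligned} \tag{6}$$
The errors are $C^1$-small on compact sets where $u$, $R$ and $u+R\cos\theta$ are positive.

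**The limiting map.** At $\delta=0$, $R$ is a parameter. For large $R$ we construct orbits by the anti-integrable method [15]. Given symbols $(s_j,k_j)\in\{\pm1\}\times\{0,1\}$ for $j\in\mathbb Z$, consider
$$\theta_j=s_j\arccos\frac{u_{j+1}-u_j}{R},\qquad u_j=\exp\Big(\frac{\theta_{j-1}+\theta_j}{2}-\pi k_j\Big). \tag{7}$$
For complex $R$ with $|R|\ge R_0$ and $R_0$ large, this is a uniform contraction on $\sup_j|\theta_j-s_j\pi/2|\le1$. Its solution is analytic in $R$ and, for real $R$, is an orbit of the limiting map. The dependence of $\theta_j$ on distant symbols decays exponentially.

The linearised equation is also a contraction, so it has no nonzero bounded complex solution. Consequently, periodic symbol sequences give saddle periodic orbits. Changing one symbol in such a sequence gives a transverse homoclinic orbit.

**Balancing the drift.** For a periodic orbit, let $\bar g(R)$ be the mean of $(u_j+u_{j+1})\sin\theta_j$. The constant sequence $(-1,0)$ has $\theta_j=-\pi/2$ and $\bar g=-2e^{-\pi/2}$. The sequence alternating between $(1,0)$ and $(1,1)$ has $\theta_j+\theta_{j+1}=\pi$, $u_j=e^{\pm\pi/2}$ and
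$$\bar g=2\cosh(\pi/2)\sqrt{1-4R^{-2}\sinh^2(\pi/2)} .$$
This function is positive and has positive derivative. Some convex combination of the two means therefore vanishes at $R=2R_0$ with positive derivative.

Form periodic sequences from long stretches of the two patterns in these proportions. Their means converge to the convex combination, uniformly on a complex neighbourhood of $2R_0$. We may thus fix a periodic sequence, of period $N$, and a real $R_*>R_0$ with
$$\bar g(R_*)=0,\qquad \bar g'(R_*)>0 .$$

For $\delta=0$, the corresponding periodic points with $R$ near $R_*$ form a short normally hyperbolic arc. For small $\delta>0$, it persists as a locally invariant arc of the $N$th iterate of (6). On this arc the iterate reads
$$R\mapsto R+\delta\,[\,N|K|R\,\bar g(R)+o(1)\,].$$
It has a unique fixed point, which is hyperbolic and repels along the whole arc.

This point therefore has two unstable directions. Its unstable manifold contains that of the arc, which is $C^1$-close on compact parts to the union over $R$ of the limiting unstable curves. Its stable curve is $C^1$-close to the limiting stable curve at $R_*$. These two limiting manifolds cross transversally at the homoclinic point found above, so the crossing persists.

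The Smale–Birkhoff theorem now gives a horseshoe of (6) with two unstable directions. Undoing the finite symmetries and following the flow, we obtain a compact hyperbolic set $\Lambda_\delta\subset\mathbb R^4$ of positive entropy. It has two unstable directions and one stable direction. Along its orbits, $u$ and $R$ stay in compact subsets of $(0,\infty)$ that do not depend on $\delta$.

## 3 Hyperchaos of Arbitrary Order in a Volume-Preserving Labyrinth

Fix a multiple $n$ of $4$, and keep $b=0$. The subspace $X_{j+4}=X_j$ is invariant and contains $\Lambda_\delta$. We show that, for small $\delta$, half of the directions transverse to this subspace expand and the other half contract.

The variational equation is $\dot\xi_j=\cos(X_{j+1})\xi_{j+1}$. Write $\xi_j=\sum_{\lambda^n=1}\hat\xi_\lambda\lambda^j$ and $\cos X_j=\sum_{\omega^4=1}a_\omega\omega^j$. Then
$$\frac{d\hat\xi_\lambda}{dt}=\lambda\sum_{\omega^4=1}a_\omega\hat\xi_{\lambda/\omega}, \tag{8}$$
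where
$$a_{\pm1}=\tfrac12(\cos y\cos q\pm\cos x\cos p),\qquad a_i=\bar a_{-i}=\tfrac12(\sin y\sin q+i\sin x\sin p).$$

Equation (8) splits into $n/4$ blocks. The block $\lambda^4=1$ was treated in Sec. 2. Each other block consists of $\pm\lambda_0,\pm i\lambda_0$, with $\lambda_0=e^{i\phi}$ and $0<\phi<\pi/2$. Let $E_+$ be spanned by the modes $\lambda_0,-i\lambda_0$, whose real parts are positive, and $E_-$ by the modes $i\lambda_0,-\lambda_0$. Put
$$\gamma=\cos\phi+\sin\phi\in(1,\sqrt2\,],\qquad G=\delta^{(1-\gamma)/2}\to\infty .$$

Along the first side of the square,
$$a_1=-\tanh\tau+O(\delta),\qquad a_{-1}=O(\delta),\qquad a_i=\tfrac i2\bar\zeta\operatorname{sech}\tau+O(\delta^{3/2}\cosh\tau).$$
Let $\sigma=\int a_1\,dt$, measured from the entry. Then $e^\sigma=(1+o(1))\,\psi_-^{-1/2}\operatorname{sech}\tau$. In particular, $\sigma=O(1)$ at the exit, and $a_{\pm i}=O(\delta e^\sigma)$. The integral of $e^{\kappa\sigma}$ over the passage is $O(\delta^{-\kappa/2})$ for $\kappa>0$ and $O(|\log\delta|)$ for $\kappa\le0$.

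Substitute $\hat\xi_\lambda=e^{\lambda\sigma}\eta_\lambda$. The diagonal terms disappear, and the coefficient from $\lambda'$ to $\lambda$ becomes $\lambda a_{\lambda/\lambda'}e^{(\lambda'-\lambda)\sigma}$. Over the passage, these coefficients have $L^1$ norms

- $o(1)$ within $E_+$ and within $E_-$, since $|\cos\phi-\sin\phi|<1$;
- $O(\delta|\log\delta|)$ from $E_-$ to $E_+$;
- $o(1)$ from $E_+$ to $E_-$ when $\lambda=-\lambda'$, since $2\operatorname{Re}\lambda'<2$;
- $O(G)$ for the two remaining couplings, $\lambda_0\to i\lambda_0$ and $-i\lambda_0\to-\lambda_0$.

The integrals of the last two coefficients have moduli
$$\tfrac12|\zeta|\,\psi_-^{-\gamma/2}\big(|\mathcal K(1+\lambda'-\lambda\pm i)|+o(1)\big).$$
By (3), these lie between two positive multiples of $G$.

After multiplying the $E_+$ components by $G$, these two coefficients are bounded in $L^1$, and all others tend to zero in $L^1$. Gronwall's inequality shows that the transfer matrix of $\eta$ on $E_+\oplus E_-$ is
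$$\begin{pmatrix}\mathrm{Id}+o(1)&o(G^{-1})\\ G\,(D+o(1))&\mathrm{Id}+o(1)\end{pmatrix},$$
where $D$ is diagonal, and $D$ and $D^{-1}$ are uniformly bounded. The inverse matrix has the same form.

Define the cones $C_\pm=\{|\hat\xi_\mp|\le|\hat\xi_\pm|\}$, where $\hat\xi_\pm$ are the components in $E_\pm$. Both the passage and its inverse map $C_+$ strictly into $C_-$, stretching vectors by at least a constant times $G$.

The symmetry $\mathsf S$ sends $(a_1,a_{-1},a_i)$ to $(-a_1,a_{-1},-ia_i)$. The same conclusion therefore holds on the third side, and it holds with $C_+$ and $C_-$ exchanged on the second and fourth. At successive corners, $C_+,C_-,C_+,C_-$ is thus an unstable cone field, and $C_-,C_+,C_-,C_+$ is a stable one. By the cone criterion, the block is uniformly hyperbolic, with two unstable and two stable dimensions.

Adding the blocks, $\Lambda_\delta$ is hyperbolic in $\mathbb R^n$ with unstable dimension
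$$2+2(n/4-1)=n/2 .$$
The map $X_j\mapsto(-1)^jX_j$ reverses time and gives a second set, with unstable dimension $n/2-1$. Both sets are compact and hyperbolic, so they persist for small $|b|$. The variational principle supplies ergodic measures of positive entropy on them.

Finally, suppose that the vector field $F$ of (1) equals $\Pi\nabla H$ near a periodic orbit in one of these sets. Then $H$ is a first integral. At a point of the orbit, $\nabla H$ is orthogonal to $F$ and is fixed by the transposed monodromy matrix. By hyperbolicity, the eigenvalue $1$ of the monodromy matrix is algebraically simple, with eigenvector $F$. Hence $\nabla H=0$ and $F=0$ at that point, which is impossible. This proves Theorem 1. ∎

## 4 Quadratic Feedback Circuits inside the Labyrinth

By a *quadratic circuit* we mean a system $\dot z_j=q_j(z_{j+1})$, $j\in\mathbb Z/n$, where the $q_j$ are real polynomials of degree at most two. This class is closed under time reversal.

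**Lemma 1.** *Fix a quadratic circuit, a compact set, an integer $k$ and an accuracy. For all sufficiently small $b\neq0$, an affine change of variables and a positive rescaling of time bring system (1) within that accuracy of the circuit, in the $C^k$ norm on the compact set.*

*Proof.* After a small perturbation and a translation, we may assume that $q_j(z)=C_j-A_jz^2$ with $A_j\neq0$. Choose $B_j\neq0$ with $B_{j+1}^2=2A_jB_j$. This is possible because $B_j$ can be given the sign of $A_j$, and the linear equations for $\log|B_j|$ are diagonally dominant.

Put $X_j=2\pi k_j+\pi/2+\epsilon B_jz_j$ with $k_j\in\mathbb Z$, and $t'=\epsilon t$. Then
$$\frac{dz_j}{dt'}=\frac{1-b(2\pi k_j+\pi/2)}{\epsilon^2B_j}-A_jz_{j+1}^2-\frac b\epsilon z_j+O(\epsilon^2).$$
Since $b\ne0$, we can choose $k_j$ so that the constant term is $C_j+O(|b|/\epsilon^2)$. Now fix $\epsilon$ small and let $b\to0$. ∎

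It remains to find a quadratic circuit whose hyperchaos survives perturbation. We obtain it from a periodic orbit, using a discrete-time version of the rescaling near a triple zero eigenvalue [16, 17].

**Lemma 2.** *Suppose that a smooth three-parameter family of flows has a smooth family of periodic orbits, with Poincaré maps $\mathcal P_\mu$. Assume that at $\mu=\mu_0$:*

*(i) the eigenvalue $1$ of $D\mathcal P$ has a single Jordan block, of size three, and the fixed-point equation, reduced to one dimension, has a nonzero quadratic term;*

*(ii) the coefficients of the monic cubic whose roots are the three multipliers near $1$ are local coordinates in parameter space;*

*(iii) $n_u$ of the other multipliers lie outside the unit circle, and the rest lie inside.*

*Then there is $\mu$ such that every vector field sufficiently close to the corresponding one, in the $C^4$ norm on a compact set, has hyperchaos of order $n_u+1$.*

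*Proof.* On the centre manifold, choose a linear function $v_1$ that is cyclic for the Jordan block. Put $v_2=v_1\circ\mathcal P_\mu-v_1$ and $v_3=v_2\circ\mathcal P_\mu-v_2$. In these coordinates,
$$\mathcal P_\mu(v)=v+\big(v_2,\;v_3,\;c_0v_1+c_1v_2+c_2v_3+O(|v|^2)\big).$$
By (i), the coefficient $a$ of $v_1^2$ in the last component is nonzero. By (ii), we may choose $\mu$ so that $(c_0,c_1,c_2)=(-\sqrt2\epsilon^3,-\epsilon^2,0)$.

With $v_j=\epsilon^{j+2}V_j/a$, the map becomes $V\mapsto V+\epsilon Y(V)+O(\epsilon^2)$, where $Y$ is the vector field of
$$V_1'''=-V_1'-\sqrt2\,V_1+V_1^2 .$$
Its $\lfloor1/\epsilon\rfloor$th iterate $f$ is $C^1$-close, on any given compact set, to the time-one map $\varphi_1$ of $Y$. Centre manifolds persist, so for fixed $\epsilon$ this remains true after a small perturbation of the original vector field.

The substitution $x=\sqrt2-2V_1$ gives the Michelson equation $x'''+x'+x^2/2=1$. Wilczak [10] proved that a Poincaré map of this equation has a compact invariant set carrying symbolic dynamics of positive entropy. By Katok's theorem [18], positive entropy for a smooth surface diffeomorphism implies a transverse homoclinic orbit. Hence $Y$ has a hyperbolic basic set that is a suspension of the full two-shift. We may take its return times to be greater than $3$.

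The orbit lamination of this set persists under $C^1$ perturbations of $\varphi_1$ ([12, §7]; see also [19]). Precisely, there are an embedding $\mathsf h$ close to the identity and a continuous function $T$ close to $1$ such that
$$f(\mathsf h(z))=\mathsf h(\varphi_{T(z)}z).$$
The images of flow orbits are $C^1$ curves tangent to the centre bundle of an invariant splitting $E^s\oplus E^c\oplus E^u$. We need a measure of positive entropy whose exponent along $E^c$ is not positive. Related measures are constructed for Anosov flows in [20]; here a standard averaging argument suffices.

For each point $\omega$ of the two-shift, take the centre arc from $\mathsf h(\omega)$ to $f(\mathsf h(\omega))$ and glue its ends by $f$. The first return of $f$ to these arcs has bounded return time. It defines a homeomorphism $\Phi$ of a circle bundle, which covers the shift and is a $C^1$ diffeomorphism between fibres.

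Give the fibres a continuous metric of total length one. On each fibre, Jensen's inequality gives $\int\log|(\Phi^j)'|\le0$. Take the Bernoulli measure times length, and let $\mathsf m$ be a limit of the averages of its images under $\Phi$. Then $\mathsf m$ is invariant, projects to the Bernoulli measure, and satisfies $\int\log|\Phi'|\,d\mathsf m\le0$.

Almost every ergodic component of $\mathsf m$ also projects to the Bernoulli measure, so it has entropy at least $\log2$. We choose one with non-positive fibre exponent. By Abramov's formula, it induces an ergodic measure of positive entropy for the original flow. Its positive exponents are the one along $E^u$ and the $n_u$ normal to the centre manifold. ∎

## 5 A Long Circuit with a Degenerate Periodic Orbit

We now verify the hypotheses of Lemma 2 for large $n$, with $n_u=\lfloor n/2\rfloor-1$. The circuit consists of two nonlinear blocks separated by long chains of integrators:
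$$y_k^{(d_k)}=x_k+p_k(x_k^2-2),\qquad x_{k+1}^{(L_k)}=\gamma_k\big[y_k+r_k(y_k^2-v_k)\big],\qquad k\in\mathbb Z/2 . \tag{9}$$
Here $d_1=3$, $d_2=1$ and $L_1+L_2=n-4$. Treating the derivatives as variables makes (9) a quadratic circuit in $n$ variables.

Its parameters are $\mu=(w_1,\kappa_1,w_2,\kappa_2)$. Omitting the index $k$, we set
$$p=w^{-1/2},\qquad r=(2i)^{d-1}\kappa/p,\qquad v=2+2\cdot4^{-d}p^2,\qquad \gamma=\pm(1+\kappa^2)^{-1/2}.$$
The chains suppress higher harmonics, so the method of describing functions [21] becomes exact as $n\to\infty$.

**The response of a block.** Let $x$ be a constant plus $Ae^{it}+\bar Ae^{-it}$, with $s=|A|^2$ near $1$. For a periodic solution, both right-hand sides of (9) must have mean zero. This determines the small means $\langle x\rangle$ and $\langle y\rangle$:
$$g:=1+2p\langle x\rangle=\sqrt{1-8p^2(s-1)},\qquad \tilde g:=1+2r\langle y\rangle=\sqrt{1-4r^2(V(s)-v)}.$$
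Here $V(s)=2g^2s+2\cdot4^{-d}p^2s^2$ is the variance of
$$y=\langle y\rangle+\big[i^{-d}(gAe^{it}+2^{-d}pA^2e^{2it})+\text{c.c.}\big].$$
The first harmonic of the second right-hand side is $\gamma i^{-d}N(s)A$, where
$$N(s)=g\,(\tilde g+i\kappa s).$$
Differentiation at $s=1$ gives
$$\rho:=\tilde g'(1)=\kappa^2\big(4^d(8-w)-2\big),\qquad h:=\frac{N'(1)}{N(1)}=1-\frac4w+\frac{\rho-1}{1+i\kappa}. \tag{10}$$

**Choice of parameters.** Define $\mu_*$ by
$$w_2=\frac94,\quad \kappa_2=\frac1{\sqrt{21}},\quad \kappa_1=\begin{cases}1/\kappa_2,&n\text{ odd},\\-\kappa_2,&n\text{ even},\end{cases}\quad w_1=\frac{510-\kappa_1^{-2}}{64}.$$
At this point,
$$\rho_1=\rho_2=1,\quad 7.6<w_1<8,\quad 0.47<h_1<0.5,\quad h_2=-\tfrac79,\quad r_1^2>5,\quad r_2^2=\tfrac3{28}. \tag{11}$$
The product $N_1(1)N_2(1)$ is imaginary for odd $n$ and real for even $n$. We can therefore choose the signs of the $\gamma_k$ so that $\gamma_1\gamma_2i^{-n}N_1(1)N_2(1)=1$ at $\mu_*$.

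Put $P=(1+h_1)(1+h_2)$ and $Q=\bar h_1h_2$. Fix the constant $\ell>0$ by
$$\ell^2=-\frac PQ\Big|_{\mu_*}=\frac{2(1+h_1)}{7h_1}\in\Big(\frac67,\frac9{10}\Big).$$
Let $\ell_1=(1-\ell)/2<0.04$ and $\ell_2=(1+\ell)/2$, and take $L_1=\lfloor\ell_1n\rfloor$. All limits $n\to\infty$ below are taken with the residues of $L_1,L_2$ modulo $4$ fixed. There are finitely many such cases.

**Periodic orbits.** We seek solutions of frequency $\Omega=e^{\varpi/n}$ and rescale time so that their period is $2\pi$. Let $\tilde x_k$ be the mean-zero part of $x_k$. Solving for the two means as above expresses the second right-hand side of (9) as a function $\mathcal B_k(\tilde x_k,\Omega)$. This is a smooth map on continuous periodic functions near the translates of $2\cos t$, and it does not depend on $L_1,L_2$. The periodic problem is
$$\tilde x_{k+1}=\Omega^{-L_k}\partial^{-L_k}\mathcal B_k(\tilde x_k,\Omega),\qquad \partial=d/dt. \tag{12}$$

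On harmonics of order at least two, $\partial^{-L}$ has norm $O(2^{-L})$. Hence (12) converges, with all derivatives, to the equations saying that those harmonics vanish and that
$$A_{k+1}=\gamma_ki^{-L_k-d_k}e^{-\ell_k\varpi}N_k(|A_k|^2)A_k . \tag{13}$$
Fix the origin of time by $A_1>0$, and let $u_k=\log|A_k|$. At $\mu_*$, the moduli in (13) linearise to
$$u_{k+1}=\alpha_ku_k-\ell_k\varpi,\qquad \alpha_k=1+2h_k,\qquad \alpha_1\alpha_2<0 .$$
The implicit function theorem therefore determines the higher harmonics, $u_1$, $u_2$ and $\arg A_2$ in terms of $(\varpi,\mu)$. One scalar equation $\Theta_n(\varpi,\mu)=0$ remains, and $\Theta_n$ converges smoothly to
$$\Theta=\arg N_1(e^{2u_1})+\arg N_2(e^{2u_2})-\text{const},\qquad \Theta(0,\mu_*)=0 .$$
Since $\Theta(0,\mu)=\arctan\kappa_1+\arctan\kappa_2-\text{const}$, the set $\mathcal H_n=\{\mu:\Theta_n(0,\mu)=0\}$ is a smooth three-dimensional manifold near $\mu_*$. It carries a family of $2\pi$-periodic orbits, to which we shall apply Lemma 2.

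We also need the fact that
$$\partial_\varpi^2\Theta(0,\mu_*)\neq0 . \tag{14}$$
Since $\tilde g^2$ is quadratic in $s$ and $\rho=1$, we have $\tilde g^2=s^2+E(s-1)^2$, with $E=1+4r^2v$. It follows that
$$\Theta(\varpi,\mu_*)=-\frac{2\kappa_2}{1+\kappa_2^2}\big(E_2u_2^2\pm E_1u_1^2\big)+O(\varpi^3),$$
with the plus sign for odd $n$. To first order, $(u_1,u_2)$ is a nonzero multiple of $\varpi\,(\ell_2+\alpha_2\ell_1,\ \ell_1+\alpha_1\ell_2)$. The first entry exceeds $0.93$, and the second lies in $(0,2)$. By (11), $E_1>40$ and $E_2<2$. This proves (14).

**Floquet multipliers.** Let $\mu\in\mathcal H_n$, and let $M$ be the monodromy matrix of the orbit. On square-integrable $2\pi$-periodic functions, define
$$B_k=\gamma_k(1+2r_ky_k)(\lambda+\partial)^{-d_k}(1+2p_kx_k),\qquad \mathcal T=(\lambda+\partial)^{-L_2}B_2(\lambda+\partial)^{-L_1}B_1 .$$
We use a form of Hill's determinant formula (compare [22]):
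$$\mathcal D_n(\lambda):=\lambda^n\det(\mathrm{Id}-\mathcal T)=\Big(\frac{\lambda}{e^{2\pi\lambda}-1}\Big)^n\det(e^{2\pi\lambda}-M). \tag{15}$$

To verify it, multiply the matrix $\mathsf A(t)$ of the variational equation by $z$. Let $M_z$ be the resulting monodromy matrix, and $\mathsf G_z$ the periodic Green's function of $\lambda+\partial-z\mathsf A$. Variation of constants gives
$$\partial_z\log\det(e^{2\pi\lambda}-M_z)=-\int_0^{2\pi}\operatorname{tr}\big(\mathsf G_z(t,t)\mathsf A(t)\big)\,dt .$$
The jump of $\mathsf G_z$ is irrelevant because $\operatorname{tr}\mathsf A=0$. In the Neumann series for $\mathsf G_z$, only complete turns round the circuit contribute to the trace. The right-hand side is therefore
$$-n\sum_{j\ge1}z^{nj-1}\operatorname{tr}\mathcal T^j=\partial_z\log\det(\mathrm{Id}-z^n\mathcal T).$$
Integrating from $z=0$ and continuing analytically to $z=1$ gives (15).

For finite sets $S,S'\subset\mathbb Z$ of equal size, let $\mathsf b_k(S,S')$ be $\lambda^{d_k}$ times the corresponding minor of $B_k$ in the basis $e^{ilt}$. The Fredholm expansion and the Cauchy–Binet formula give
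$$\mathcal D_n=\sum_{|S_1|=|S_2|}(-1)^{|S_1|}\,\mathsf b_1(S_1,S_2)\,\mathsf b_2(S_2,S_1)\prod_{k=1}^2\Big(\frac{\lambda}{\prod_{l\in S_k}(\lambda+il)}\Big)^{L_k}. \tag{16}$$
For $|\lambda|\le1/2$, only one singular value of $(\lambda+\partial)^{-d_k}$ is unbounded, namely $|\lambda|^{-d_k}$. Hence $\mathsf b_k(S,S')$ and its first derivatives in $\mu$ are bounded by $C^{|S|}$, uniformly in $n$.

Compare the last factor in (16) with its value for $S_k=\{0,-1\}$. Omitting $0$ multiplies its modulus by $|\lambda|^{L_k}$, omitting $-1$ by $|\lambda-i|^{L_k}$, and adding any other $l$ by $|\lambda+il|^{-L_k}$. We consider the disc $|\lambda|\le K/n$, for any fixed $K$, and the segment $\lambda=i\nu$, $0<\nu\le1/2$. In both regions, the terms in which some $S_k$ omits $0$, or contains an $l$ with $|l|\ge2$, have exponentially small total relative weight.

**The multipliers near $1$.** Let $\lambda=\Lambda/n$ with $\Lambda$ bounded. The surviving terms have $\{0\}\subset S_k\subset\{0,\pm1\}$. Each of their minors is the $(0,0)$ entry of $B_k$ times a minor of its Schur complement on the modes $\pm1$. Also $\lambda^{d_k}(B_k)_{00}\to\gamma_k$.

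To compute the Schur complement, one adjusts the mean of an input $\xi$ so that the output has mean zero. With $\upsilon=(\lambda+\partial)^{-d}(1+2px)\xi$, this amounts to
$$\langle(1+2px)\xi\rangle=\lambda^d\langle\upsilon\rangle,\qquad \langle(1+2ry)\upsilon\rangle=0 .$$
At $\lambda=0$, these are the linearisations of the two uniquely solvable conditions that determined $\langle x\rangle$ and $\langle y\rangle$. The Schur complement thus tends to the derivative of $A\mapsto\gamma i^{-d}N(|A|^2)A$.

Furthermore, $(\lambda\pm i)^{-L_k}\sim(\pm i)^{-L_k}e^{\pm i\ell_k\Lambda}$. In the variables $(dA_k/A_k,\,d\bar A_k/\bar A_k)$, the constant factors cancel by (13). Therefore
$$\mathcal D_n(\Lambda/n)\to-\gamma_1\gamma_2\,\chi(\Lambda),\qquad \chi=\det(\mathrm{Id}-T_2H_2T_1H_1),$$
where
$$H_k=\begin{pmatrix}1+h_k&h_k\\ \bar h_k&1+\bar h_k\end{pmatrix},\qquad T_k=\begin{pmatrix}e^{i\ell_k\Lambda}&0\\0&e^{-i\ell_k\Lambda}\end{pmatrix}.$$
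The convergence is locally uniform in $\Lambda$ and $C^1$ in the parameters. Expanding the determinant,
$$\tfrac12\chi=\operatorname{Re}P\,(1-\cos\Lambda)+\operatorname{Re}Q\,(1-\cos\ell\Lambda)+\operatorname{Im}P\,\sin\Lambda+\operatorname{Im}Q\,\sin\ell\Lambda .$$
At $\mu_*$ this gives
$$\chi(i\eta)=-2P\sum_{j\ge2}\frac{1-\ell^{2j-2}}{(2j)!}\,\eta^{2j}. \tag{17}$$
Thus $\chi$ has a zero of order exactly four at the origin. On the rest of the imaginary axis it is real and nonzero.

The derivatives $\chi'(0),\chi''(0),\chi'''(0)$ are obtained by an invertible linear map from $\operatorname{Im}P$, $\operatorname{Im}Q$ and $\operatorname{Re}(P+\ell^2Q)$. We claim that these three functions are coordinates on $\{\Theta(0,\mu)=0\}$ near $\mu_*$. Suppose that their differentials vanish on a tangent vector.

1. The first two conditions are linear equations for $d\operatorname{Im}h_1$ and $d\operatorname{Im}h_2$, with determinant $(\alpha_1\alpha_2-1)/2\neq0$. By (10), they force $d\rho_k=0$. Hence $2\,d\kappa_k/\kappa_k=4^{d_k}\kappa_k^2\,dw_k$ and $dh_k=4\,dw_k/w_k^2$.
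2. Tangency gives $|d\kappa_1/\kappa_1|=|d\kappa_2/\kappa_2|$. Since $|\kappa_1|\ge\kappa_2$ and $w_1>w_2$, we get $|dh_1|\le|dh_2|/16$.
3. The third condition reads $[1+(1+\ell^2)h_2]\,dh_1+[1+(1+\ell^2)h_1]\,dh_2=0$. The first bracket has modulus below $1$, and the second exceeds $1$. Hence $dh_2=0$, and the tangent vector is zero.

This proves the claim. On $\mathcal H_n$ we always have $\mathcal D_n(0)=0$, because of the trivial multiplier. For large $n$, the inverse function theorem therefore gives $\mu_n\in\mathcal H_n$, with $\mu_n\to\mu_*$, at which $\mathcal D_n$ has a zero of order exactly four at the origin. Its first three derivatives there are local coordinates on $\mathcal H_n$.

By (15), $\mathcal D_n(\lambda)/\lambda$ is locally a nonvanishing factor times the cubic of hypothesis (ii), evaluated at $e^{2\pi\lambda}$. At $\mu_n$, the differentials of the two sets of coefficients are thus related by an invertible linear map. This proves (ii).

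Next, $\ker(D\mathcal P-\mathrm{Id})$ is isomorphic to the kernel of the linearisation of (12), with the frequency free and the origin of time fixed. That problem reduces to one scalar equation in $\varpi$, so the kernel is one-dimensional and there is a single Jordan block.

Suppose that the quadratic term in (i) vanished. Then there would be a regular curve of trajectories, with parameter $\epsilon$, that close up to an error $O(\epsilon^3)$. Closing them smoothly would give a regular curve of approximate solutions of (12) with residual $O(\epsilon^3)$. The other unknowns are determined by $\varpi$ up to this residual. We would therefore have $\varpi'(0)\neq0$ and $\Theta_n(\varpi(\epsilon),\mu_n)=O(\epsilon^3)$, contradicting (14) for large $n$. This proves (i).

**Counting the unstable multipliers.** Set $\mu=\mu_n$ and $\lambda=i\nu$, with $K/n\le\nu\le1/2$. Omitting $-1$ from $S_k$, or adding $1$, now costs a factor at most $e^{-\ell_1K/4}$. For large $K$, the term $S_1=S_2=\{0,-1\}$ therefore carries the dominant weight in (16).

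Principal minors are unchanged by a shift of time, so we may compute their limits with $A=1$. Put $\omega_l=(\nu+l)^{-d}$, $\sigma=2ri^{-d}$ and $\beta=2^{1-d}p^2$. The limiting matrix of $B$ on the modes $0,-1$ is
$$\gamma i^{-d}\begin{pmatrix}\omega_0+2p\sigma(\omega_{-1}-\omega_1)&2p\omega_0+\sigma(\omega_{-1}+\beta\omega_{-2})\\ 2p\omega_{-1}-\sigma(\omega_0+\beta\omega_1)&\omega_{-1}+2p\sigma(\omega_{-2}-\omega_0)\end{pmatrix}.$$
Its determinant, multiplied by $\lambda^d$, is $\gamma^2(\lambda-i)^{-d}\Delta(\nu)$, where
$$\begin{aligned}\Delta={}&1-4p^2+4r^2\big[4p^2(1+c)(1+c')-(1+\beta a)(1+\beta a')\big]\\&-i\,2^{d+1}\kappa\,\big[a-a'-\beta(c-c')\big]\end{aligned}$$
and
$$a=\Big(\frac{1-\nu}{2-\nu}\Big)^d,\quad a'=\Big(\frac{\nu}{1+\nu}\Big)^d,\quad c=\Big(\frac{1-\nu}{1+\nu}\Big)^d,\quad c'=\Big(\frac{\nu}{2-\nu}\Big)^d .$$
Hence, uniformly on this range of $\nu$,
$$\mathcal D_n(i\nu)=\gamma_1^2\gamma_2^2\,(i\nu-i)^{-n}\big[\Delta_1(\nu)\Delta_2(\nu)+O(e^{-\ell_1K/4})+o(1)\big]. \tag{18}$$

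We follow the arguments of $\Delta_1$ and $\Delta_2$ from $\nu=0$, where $\Delta=(1+h)(1-i\kappa)$ and $1+h>0$. Let $0\le\nu<1/2$. For $d=1$, one has $c-c'=2(a-a')>0$ and $cc'=aa'$. Applying the identity $X^3-Y^3=(X-Y)((X-Y)^2+3XY)$ to these quantities gives $0<c-c'\le8(a-a')$ for $d=3$. In both cases,
$$a-a'-\beta(c-c')\ge(1-2p^2)(a-a')>0 .$$
So $\operatorname{Im}\Delta$ has the sign of $-\kappa$ throughout $[0,1/2)$.

At $\nu=1/2$, all of $a,a',c,c'$ equal $3^{-d}$, and $\Delta$ is real. By (11),
$$\Delta_2(\tfrac12)=-\frac79+\frac37\Big[\frac{256}{81}-\Big(\frac{31}{27}\Big)^2\Big]=\frac{20}{1701}>0,$$
$$\Delta_1(\tfrac12)<1+20\Big[0.53\Big(\frac{28}{27}\Big)^2-1\Big]<0 .$$
Thus $\Delta_1\Delta_2$ does not vanish on $[0,1/2]$, and its argument changes by
$$\arctan\kappa_1+\arctan\kappa_2-\pi\operatorname{sign}\kappa_1=\begin{cases}-\pi/2,&n\text{ odd},\\ \ \ \pi,&n\text{ even}.\end{cases} \tag{19}$$

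Take $K$ large and then $n$ large. By (17), $\mathcal D_n(i\nu)$ is nonzero and has almost constant argument for $0<\nu\le K/n$. By (18), it is nonzero for $K/n\le\nu\le1/2$, where its change of argument is arbitrarily close to (19). Since $M$ is real, none of the remaining $n-4$ multipliers lies on the unit circle. This proves (iii).

Let $n_u$ of these multipliers lie outside the circle and $n_s$ inside. Applying the argument principle to (15) on the upper semicircle, the change of $\arg\mathcal D_n(i\nu)$ over $0<\nu\le1/2$ is exactly
$$\pi n_s-\frac\pi2(n-4)=\frac\pi2(n_s-n_u).$$
By (19), $|n_u-n_s|$ is $1$ for odd $n$ and $2$ for even $n$. Reversing time in the circuit if necessary, we obtain $n_u=\lfloor n/2\rfloor-1$.

Lemma 2 now gives a quadratic circuit with hyperchaos of order $\lfloor n/2\rfloor$ that survives small perturbations. Lemma 1 transfers it to system (1) for all sufficiently small $b\neq0$. This proves Theorem 2. ∎

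## 6 Conclusions & Outlook

A single circuit of sine couplings does generate hyperchaos of arbitrary order. With weak damping, the order $m$ predicted in [2] for $2m+1$ variables occurs for all large $m$. Without damping, every even order $m$ occurs in $2m$ variables and every odd order in $2m+2$ variables, on uniformly hyperbolic sets. The periodic orbits in these sets also rule out any Hamiltonian formulation, which complements the three-dimensional discussion in [6, 7].

Three questions remain open here. We have not estimated $n_0$, so Theorem 2 does not settle any particular odd dimension, such as $n=5$. Our treatment of $b=0$ requires $n$ to be a multiple of four, because the hyperbolic sets lie in a four-dimensional invariant subspace. Finally, it remains to decide whether a set of initial conditions of positive volume is hyperchaotic, as the computations in [2, 4] suggest.

## Availability of Data

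No data were generated or analysed in this work.
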